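\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\setlist[enumerate,1]{label=\textup{(\arabic*)},ref=\textup{(\arabic*)}}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Pui}{\mathcal F}
\newcommand{\Oh}{\mathcal O}
\newcommand{\walls}{\mathcal W}
\newcommand{\Sper}{\operatorname{Sper}}
\newcommand{\sep}{\langle\alpha,\beta\rangle}
\newcommand{\abs}[1]{\lvert #1\rvert}

\begin{document}

\title[Pierce--Birkhoff with two non-linear variables]{The Pierce--Birkhoff conjecture for walls with two non-linear variables}
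\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14P10; Secondary 06F25, 13J30}
\keywords{Pierce--Birkhoff conjecture, piecewise polynomial function, vector lattice, real spectrum, separating ideal, Puiseux series, positive lifting}

\begin{abstract}
Let $f\colon\RR^n\to\RR$ be a continuous piecewise polynomial function, and suppose that the walls between its pieces are given by polynomials that are affine in all but $m$ of the variables. It is shown that, when $m\leq 2$, $f$ is a finite supremum of finite infima of polynomials, as predicted by the Pierce--Birkhoff conjecture. The dimension $n$, the degrees of the pieces, and the degrees of the walls in the two distinguished variables are all arbitrary. Mah\'e's theorem for the plane and the theorem of Lai and Lim for polyhedral partitions are special cases. \\
The bound is optimal: there is a piecewise quadratic counterexample with $m=3$. \\
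As a further application, the conjecture is established for functions on $\RR^3$ whose walls are non-singular surfaces. For arbitrary walls in $\RR^3$, it remains undecided.
\end{abstract}

\maketitle

\section{Introduction and overview}\label{sec:introduction}

\noindent This paper is concerned with the vector lattice of functions on $\RR^n$ that the polynomials generate. Its elements are the functions
\begin{equation}\label{eq:sup_inf}
f=\bigvee_{i=1}^{r}\bigwedge_{j=1}^{s_i}h_{ij},
\end{equation}
where the $h_{ij}$ are polynomials. They are continuous and piecewise polynomial. The Pierce--Birkhoff conjecture, which has its origin in \cite{birkhoff_pierce} and is due in this form to Henriksen and Isbell (see \cite{henriksen_isbell}), asserts the converse. To place our results, we first recall where it stands.

Mah\'e proved the conjecture for $n\leq 2$ in \cite{mahe_two}. His theorem has been carried over to other coefficient fields and to non-singular surfaces; see \cite{delzell,lmss_roots,wagner}. For $n=3$, he obtained a representation \eqref{eq:sup_inf} outside arbitrarily small neighbourhoods of finitely many points; see \cite{mahe_three}. Madden translated the conjecture into a statement about pairs of points of the real spectrum in \cite{madden}, and this statement has been verified for several types of pairs in \cite{lmss_connected,lss}. Recently, Lai and Lim proved the conjecture in all dimensions for splines, i.e., when the walls between the pieces are hyperplanes; see \cite{lai_lim}. In general, however, it is false. Lai, Lim, and Ren give a counterexample for $n=30$ in \cite{lai_lim_ren}, and report others down to $n=5$.

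One is thus left with the problem of finding the partitions for which the conjecture is true. The two positive results just mentioned allow either arbitrary walls in two variables, or affine walls in arbitrarily many. They belong to one scale, where the walls are the zero sets of polynomials
\begin{equation}\label{eq:walls}
a_0(x_1,\dotsc,x_m)+\sum_{j=1}^k a_j(x_1,\dotsc,x_m)\,z_j
\end{equation}
on $\RR^{m+k}$. Mah\'e's theorem is the case where $m=2$ and $k=0$, and the theorem of Lai and Lim is the case where $m=0$. We determine where on this scale the conjecture breaks down: \emph{it holds for all $k$ and all functions with walls as in \eqref{eq:walls} if and only if $m\leq 2$}. The restriction is on the walls only. On each piece, the function may be any polynomial in all $m+k$ variables.

For each fixed value of $(x_1,x_2)$, such a function is a spline. The difficulty is that the arrangement of hyperplanes changes its combinatorial type along algebraic curves in the plane, and that a cell can disappear along one curve and return along another. When these curves issue from a common singular point, their equations are much too small near that point to be of direct use in \eqref{eq:sup_inf}. We work with linear relations instead. Along a curve where a cell is empty, there is a relation with positive coefficients between its walls. These coefficients can be lifted to polynomials which stay positive until one meets a \emph{less ramified} curve. This makes an induction on the ramification index possible. No blowing up is involved, and neither Mah\'e's theorem nor that of Lai and Lim is used.

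We do not settle the conjecture for arbitrary walls in $\RR^3$, which is the case where $m=3$ and $k=0$. Our counterexample for $m=3$ has $k=15$. In $\RR^3$, we obtain the conjecture for walls of the form $a(x,y)z+b(x,y)=0$, and for non-singular walls.

\medskip

\noindent The contents of the remaining sections are these.

Section~\ref{sec:preliminaries} has the notation and the material on the real spectrum that we need. It includes a version for modules of Madden's separating ideal.

Section~\ref{sec:liftings} is about the positive lifting; see Proposition~\ref{res:lifting}.

In Section~\ref{sec:connectedness}, we prove that the connectedness conjecture of Lucas, Madden, Schaub, and Spivakovsky holds for polynomials as in \eqref{eq:walls} with $m=2$; see Theorem~\ref{res:connectedness}. The induction referred to above is the proof of Proposition~\ref{res:interval}.

The representation theorems are derived from this in Section~\ref{sec:representations}. The principal one is Theorem~\ref{res:main}. Theorem~\ref{res:non_singular} deals with non-singular walls in $\RR^3$.

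Section~\ref{sec:counterexample}, which is independent of Sections~\ref{sec:liftings}--\ref{sec:representations} except for its final corollary, contains the counterexample.

\section{Preliminaries}\label{sec:preliminaries}

\noindent Polynomials have real coefficients when nothing else is said. Until the end of Section~\ref{sec:representations}, $k\geq 0$ is an integer, $n\coloneqq k+2$, and
\[
A\coloneqq\RR[x,y],\qquad B\coloneqq A[z_1,\dotsc,z_k],\qquad M\coloneqq A+Az_1+\dotsb+Az_k.
\]
We write $z$ for $(z_1,\dotsc,z_k)$. A component of a set is a connected component. A semi-algebraic set has finitely many of these, and they are semi-algebraic. Our reference for real algebraic geometry is \cite{bcr}.

\subsection{Walls}\label{subsec:walls}

\begin{definition}\label{def:walls}
Let $\walls$ be a finite set of non-zero polynomials on $\RR^n$. A function $f\colon\RR^n\to\RR$ is \emph{piecewise polynomial with walls $\walls$} when it is continuous, and coincides with a polynomial on each component of the set where no element of $\walls$ vanishes. These polynomials are the \emph{pieces} of $f$.
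\end{definition}

The closures of these components cover $\RR^n$, so that $f$ is semi-algebraic. The elements of $\walls$ can always be replaced with their irreducible factors. When $\walls\subseteq M$, these factors are again in $M$.

\subsection{The real spectrum}\label{subsec:real_spectrum}

The following can be found in \cite[Chapter~7]{bcr}. A point $\alpha$ of the real spectrum $\Sper B$ is given by an $\RR$-algebra homomorphism $h\mapsto h(\alpha)$ from $B$ into a real closed field $R_\alpha$. It is determined by the signs of the $h(\alpha)$. We say that $\alpha$ \emph{lies in} a semi-algebraic subset $S$ of $\RR^n$ when $(x(\alpha),y(\alpha),z(\alpha))$ satisfies a formula that defines $S$. This does not depend on the choice of the formula. The real spectrum is compact in the following sense: if every point of $\Sper B$ lies in some member of a family of semi-algebraic sets, then finitely many members cover $\RR^n$.

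A point $\delta$ is a \emph{specialisation} of $\alpha$ when $h(\delta)>0$ implies that $h(\alpha)>0$. In that case, $\alpha$ lies in every open semi-algebraic set in which $\delta$ lies. The \emph{support} of $\delta$ is the prime ideal $\{h: h(\delta)=0\}$.

All this applies to $A$ as well. The restriction of $\alpha\in\Sper B$ to $A$ is denoted by $\alpha'$.

\subsection{Separating submodules}\label{subsec:separating}

Take $\alpha,\beta\in\Sper B$. We say that $h\in B$ \emph{changes sign} when $h(\alpha)\geq 0\geq h(\beta)$ or $h(\alpha)\leq 0\leq h(\beta)$. We let
\begin{itemize}
\item $\sep$ denote the ideal of $B$,
\item $\mathfrak b$ the ideal of $A$, and
\item $N$ the $A$-submodule of $M$
\end{itemize}
that is generated by the elements of $B$, $A$, and $M$, respectively, that change sign. The first two are Madden's separating ideals. Clearly, $N\subseteq\sep$.

\begin{lemma}\label{res:domination}
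Let $(E,E_0)$ be one of $(B,\sep)$, $(A,\mathfrak b)$, and $(M,N)$. Take $e\in E_0$.
\begin{enumerate}
\item\label{part:domination_1} There exists an $H\in E_0$ such that $H(\alpha)\geq\abs{e(\alpha)}$ and $H(\beta)\leq-\abs{e(\beta)}$.
\item\label{part:domination_2} If $g\in E\setminus E_0$, then $\abs{e(\alpha)}<\abs{g(\alpha)}$ and $\abs{e(\beta)}<\abs{g(\beta)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $e=\sum_j a_jh_j$, where the $h_j\in E$ satisfy $h_j(\alpha)\geq 0\geq h_j(\beta)$, and where the $a_j$ are in $B$ in the first case and in $A$ in the other two. Then $H\coloneqq\sum_j(1+a_j^2)h_j$ is as in part~\ref{part:domination_1}.

In part~\ref{part:domination_2}, $g$ does not change sign, so we may suppose that $g(\alpha)>0$ and $g(\beta)>0$. If $g(\alpha)\leq\abs{e(\alpha)}$, then $H-g$ changes sign, which forces $g$ to be in $E_0$. The inequality at $\beta$ follows by symmetry.
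\end{proof}

Set
\[
P\coloneqq\{g\in M\setminus N: g(\alpha)>0\}.
\]
The elements of $P$ are also strictly positive at $\beta$, and $M$ is the disjoint union of $P$, $-P$, and $N$. Moreover,
\begin{equation}\label{eq:two_inclusions}
P+N\subseteq P\qquad\text{and}\qquad \mathfrak bM\subseteq N.
\end{equation}
The first inclusion comes from Lemma~\ref{res:domination}. For the second, suppose that $a\in A$ changes sign and that $h\in M$. If $h$ changes sign, then $ah\in N$ because $N$ is an $A$-module. If it does not, then $ah$ changes sign.

We shall use the following fact from \cite{madden}.

\begin{lemma}\label{res:radical}
If $\mathfrak b\neq A$, then the radical of $\mathfrak b$ is the support of a common specialisation of $\alpha'$ and $\beta'$. The analogous statement holds for $\sep$, $\alpha$, and $\beta$.
\end{lemma}

Indeed, $\mathfrak b$ contains the supports of $\alpha'$ and $\beta'$, and it is convex for both orderings by Lemma~\ref{res:domination}. Its radical is, therefore, a convex prime ideal for both. The two resulting specialisations agree because elements outside $\mathfrak b$ do not change sign.

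\subsection{Linear inequalities}\label{subsec:inequalities}

The next result is the affine form of Gordan's theorem of the alternative. Its proof by Fourier--Motzkin elimination is valid over every ordered field.

\begin{lemma}\label{res:gordan}
Let $K$ be an ordered field, and let $g_1,\dotsc,g_r$ be affine functions on $K^k$ that are nowhere simultaneously strictly positive. Then there exist $c_0,c_1,\dotsc,c_r\geq 0$ in $K$, where $c_1,\dotsc,c_r$ are not all zero, such that $c_0+\sum_{i=1}^r c_ig_i=0$.
\end{lemma}

\section{Puiseux series and positive liftings}\label{sec:liftings}

\noindent Let $\Pui$ be the field of those real Puiseux series in $x$ that are algebraic over $\RR(x)$. It is the real closure of $\RR(x)$ for the ordering in which $x$ is positive and infinitesimal.\footnote{An element of an ordered extension of $\RR$ is \emph{infinitesimal} when its modulus is less than every strictly positive real number.} For $T\geq 1$, set
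\[
\Pui_T\coloneqq\Pui\cap\RR((x^{1/T}))\qquad\text{and}\qquad\Oh_T\coloneqq\Pui\cap\RR[[x^{1/T}]].
\]
Then $\Oh_T$ consists of the elements of the ordered field $\Pui_T$ whose moduli are bounded by a real number. The \emph{index} of $\eta\in\Pui$ is the least $T$ such that $\eta\in\Pui_T$.

For $c\in\Pui_T$ and a complex $T$th root of unity $\omega$, we let $c^\omega$ denote the series that results from substituting $\omega x^{1/T}$ for $x^{1/T}$. When $\eta$ has index $T$, the $T$ series $\eta^\omega$ are distinct. A polynomial in $\Oh_1[y]$ that vanishes at $\eta$ vanishes at all of them. This gives the following.

\begin{lemma}\label{res:index_of_roots}
The index of a root in $\Pui$ of a non-zero $q\in\Oh_1[y]$ is at most the degree of $q$.
\end{lemma}

The formula for the lifting in the next result is Lagrange's, in the form in which it occurs in the classical computation of the different; see \cite[Chapter~III, \S6]{serre}. A prime on a polynomial denotes the derivative with respect to $y$.

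\begin{proposition}\label{res:lifting}
Suppose that $\eta\in\Oh_T$ has index $T$. Then there exist $p\in\Oh_1[y]$ of degree $T$ and a map $L\colon\Oh_T\to\Oh_1[y]$ such that:
\begin{enumerate}
\item\label{part:lifting_1} $p(\eta)=0$ and $p'(\eta)>0$;
\item\label{part:lifting_2} every element of $\Oh_1[y]$ that vanishes at $\eta$ is divisible by $p$ in $\Oh_1[y]$;
\item\label{part:lifting_3} $L(0)=0$ and $L(1)=p'$;
\item\label{part:lifting_4} for $c\in\Oh_T$, $L(c)$ has degree less than $T$, and $L(c)(\eta)=c\,p'(\eta)$.
\end{enumerate}
In particular, if $c>0$, then $L(c)(\eta)>0$, and all roots of $L(c)$ in $\Pui$ have index less than $T$.
\end{proposition}

\begin{proof}
Set
\[
p\coloneqq\pm\prod_{\omega^T=1}(y-\eta^\omega)\qquad\text{and}\qquad L(c)\coloneqq\sum_{\omega^T=1}c^\omega\,\frac{p}{y-\eta^\omega}.
\]
The coefficients of these polynomials are algebraic elements of $\CC[[x^{1/T}]]$ that are invariant under all substitutions $x^{1/T}\mapsto\omega x^{1/T}$ and under complex conjugation. Hence they are in $\Oh_1$. As $\eta$ is a simple root of $p$, the sign can be chosen so that $p'(\eta)>0$. Part~\ref{part:lifting_2} follows from division with remainder and Lemma~\ref{res:index_of_roots}. The parts~\ref{part:lifting_3} and~\ref{part:lifting_4} are read off from the formula.
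\end{proof}

\section{A connectedness theorem}\label{sec:connectedness}

\noindent Throughout this section, $\alpha,\beta\in\Sper B$ are fixed, and $\mathfrak b$, $N$, and $P$ are as in Section~\ref{subsec:separating}.

When $x(\alpha)$ is strictly positive and infinitesimal, the map $x\mapsto x(\alpha)$ extends uniquely to an $\RR$-linear embedding of the field $\Pui$ into $R_\alpha$. We then view $\Pui$ as a subfield of $R_\alpha$, so that $y(\alpha)$ can be compared with the elements of $\Pui$. All roots in $R_\alpha$ of a non-zero polynomial over $\Pui$ are in $\Pui$. The same applies to $\beta$.

The following result is the heart of the matter. It says that a cell which is cut out by elements of $P$ is non-empty above every curve germ that passes between $\alpha'$ and $\beta'$.

\begin{proposition}\label{res:interval}
Suppose that $x$ and $y$ are infinitesimal at $\alpha$ and at $\beta$, that $x(\alpha)>0$ and $x(\beta)>0$, and that $x^\ell M\subseteq N$ for some $\ell\geq 1$. Let $\eta\in\Pui$ be such that $y(\alpha)<\eta$ and $\eta<y(\beta)$. Then, for every finite subset $G$ of $P$, there exists a $\zeta\in\Pui^k$ such that $g(x,\eta,\zeta)>0$ for all $g\in G$.
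\end{proposition}

\begin{proof}
We use induction on the index $T$ of $\eta$. Thus we suppose that the statement holds, for \emph{all} finite subsets of $P$, for the elements of $\Pui$ between $y(\alpha)$ and $y(\beta)$ of index less than $T$. For $T=1$, this is vacuous. Since $\eta$ is infinitesimal, it is in $\Oh_T$.

Suppose that there is no $\zeta$ for $G=\{g_1,\dotsc,g_r\}$. Lemma~\ref{res:gordan}, applied over $\Pui_T$, gives $c_0,\dotsc,c_r\geq 0$ in $\Pui_T$ such that
\begin{equation}\label{eq:relation}
c_0+\sum_{i=1}^r c_i\,g_i(x,\eta,z)=0
\end{equation}
as a polynomial in $z$. After scaling and renumbering, we have $c_1=1$ and $c_2,\dotsc,c_r\leq 1$. Hence $c_1,\dotsc,c_r\in\Oh_T$. On taking $z=0$ in \eqref{eq:relation}, we see that also $c_0\in\Oh_T$.

\emph{Step 1: lifting the relation.} Take $p$ and $L$ as in Proposition~\ref{res:lifting}. By its part~\ref{part:lifting_4} and \eqref{eq:relation}, the polynomial $L(c_0)+\sum_{i}L(c_i)g_i$ vanishes identically in $z$ for $y=\eta$. Its parts~\ref{part:lifting_2} and~\ref{part:lifting_3} then show that
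\begin{equation}\label{eq:lifted_relation}
p\,h=L(c_0)+p'g_1+\sum_{i=2}^rL(c_i)g_i
\end{equation}
for some $h\in\Oh_1[y]+\Oh_1[y]z_1+\dotsb+\Oh_1[y]z_k$.

\emph{Step 2: enlarging $G$.} Let $h_0\in M$ be obtained from $h$ by deleting all terms whose degree in $x$ exceeds $\ell$. Let $N_0$ be the finite subset of $N$ that consists of the polynomials $x^\ell(1\pm z_1\pm\dotsb\pm z_k)$. The coefficients of $1,z_1,\dotsc,z_k$ in $h-h_0$ are in $x^{\ell+1}\Oh_1[y]$. Consequently,
\begin{equation}\label{eq:truncation}
\abs{h-h_0}\leq x^\ell(1+\abs{z_1}+\dotsb+\abs{z_k})=\max_{e\in N_0}e
\end{equation}
at every point $(y,z)$ over an ordered extension of $\Pui$ where $y$ is infinitesimal.

If $h_0\in N$, then we set
\[
G'\coloneqq G\cup\{g_1+h_0-e: e\in N_0\}\cup\{g_1-h_0-e: e\in N_0\}.
\]
If $h_0\notin N$, then we take $s\in\{-1,1\}$ such that $sh_0\in P$, and set
\[
G'\coloneqq G\cup\{sh_0-e:e\in N_0\}.
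\]
In both cases, $G'$ is a finite subset of $P$ by \eqref{eq:two_inclusions}. At every point as in \eqref{eq:truncation} where all elements of $G'$ are strictly positive, we have
\begin{equation}\label{eq:alternative}
\abs{h}<g_1\quad\text{if }h_0\in N,\qquad\text{and}\qquad sh>0\quad\text{if }h_0\notin N.
\end{equation}

\emph{Step 3: choosing a point on either side of $\eta$.} Let $\Theta$ be the finite set of all roots in $\Pui$ of those of $L(c_0),\dotsc,L(c_r)$ and $p''$ that are non-zero. By Lemma~\ref{res:index_of_roots}, its elements have index less than $T$. In particular, $\eta\notin\Theta$.

Suppose that $\Theta$ has an element strictly between $y(\alpha)$ and $\eta$. We let $y_-$ be the largest such element. The induction hypothesis supplies a point $\gamma_-=(y_-,\zeta_-)$ over $\Pui$ where all elements of $G'$ are strictly positive. If $\Theta$ has no such element, then we set $y_-\coloneqq y(\alpha)$ and $\gamma_-\coloneqq(y(\alpha),z(\alpha))$. This is a point over $R_\alpha$ with the same property. In both cases, $y_-$ is infinitesimal, and none of the non-zero polynomials among $L(c_0),\dotsc,L(c_r),p''$ has a root in the interval $(y_-,\eta]$ of the pertinent field. Using $\beta$, we define $y_+>\eta$ and $\gamma_+$ in the same way.

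\emph{Step 4: the contradiction.} Each $L(c_i)$ is either zero or strictly positive at $\eta$, so it is non-negative at $y_-$ and at $y_+$. Since $p'=L(c_1)$ is strictly positive on $(y_-,\eta]$ and on $[\eta,y_+)$, we have $p(y_-)<0<p(y_+)$. It now follows from \eqref{eq:lifted_relation} that
\begin{equation}\label{eq:lower_bound}
p\,h\geq p'g_1\geq 0\quad\text{at }\gamma_-\text{ and at }\gamma_+.
\end{equation}
In particular, $h(\gamma_-)\leq 0\leq h(\gamma_+)$. This rules out the second case in \eqref{eq:alternative}.

Next, either $p''=0$ or $p''(\eta)\neq 0$. Hence $p''\geq 0$ on $[\eta,y_+]$ or $p''\leq 0$ on $[y_-,\eta]$. By the mean value theorem, we then have
\[
\abs{p(y_+)}\leq(y_+-\eta)\,p'(y_+)\leq p'(y_+)\quad\text{or}\quad\abs{p(y_-)}\leq(\eta-y_-)\,p'(y_-)\leq p'(y_-),
\]
respectively. In view of \eqref{eq:lower_bound}, $\abs{h}\geq g_1$ at one of $\gamma_-$ and $\gamma_+$. This rules out the first case in \eqref{eq:alternative} as well.
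\end{proof}

\begin{theorem}[Connectedness for polynomials with two non-linear variables]\label{res:connectedness}
Let $G$ be a finite subset of $P$, and set
\[
S\coloneqq\{\xi\in\RR^n: g(\xi)>0\text{ for all }g\in G\}.
\]
Then $\alpha$ and $\beta$ lie in the same component of $S$.
\end{theorem}

\begin{proof}
We may suppose that $G=\{g_1,\dotsc,g_r\}$ is non-empty. Then $N\neq M$, so that $\mathfrak b\neq A$ by \eqref{eq:two_inclusions}. Let $U$ be the image of $S$ in the $(x,y)$-plane. It is an open semi-algebraic set in which $\alpha'$ and $\beta'$ lie. The projection from $S$ onto $U$ is an open map with convex fibres, so the pre-image of a component of $U$ is connected. It is, therefore, enough to show that $\alpha'$ and $\beta'$ lie in the same component of $U$.

Let $\delta$ be the common specialisation of $\alpha'$ and $\beta'$ from Lemma~\ref{res:radical}, with support $\mathfrak p=\sqrt{\mathfrak b}$. The components of $U$ are open, so we are done whenever $\delta$ lies in $U$. We distinguish cases according to the height of $\mathfrak p$.

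\emph{Height zero.} Then $\mathfrak b=0$, and $\alpha'=\beta'$.

\emph{Height one.} Then $\mathfrak p=qA$ for an irreducible $q$. Every non-zero element of $A$ is a power of $q$ times an element that does not vanish at $\delta$, and the latter factor does not change sign. As $\mathfrak b\neq 0$, it follows that $q$ changes sign.

Suppose that $\delta$ does not lie in $U$. We apply Lemma~\ref{res:gordan} over the field of fractions of $A/\mathfrak p$, ordered by $\delta$, and clear denominators by multiplying by a square. This gives $h\in M$ and $c_0,\dotsc,c_r\in A$ such that
\[
c_0+\sum_{i=1}^rc_ig_i=q\,h,
\]
where each $c_i$ is either the zero polynomial or strictly positive at $\delta$, and where $c_1(\delta)>0$ after renumbering. The left hand side is strictly positive at $\alpha$ and at $\beta$. Since $q$ changes sign, so does $h$; hence $h\in N$. On the other hand, $c_1\pm q$ are strictly positive at $\delta$, so that $\abs{q(\alpha)}<c_1(\alpha)$. As $(qh)(\alpha)\geq c_1(\alpha)g_1(\alpha)$, we find that $\abs{h(\alpha)}>g_1(\alpha)$. This contradicts Lemma~\ref{res:domination}.

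\emph{Height two.} Then $\delta$ is a point of $\RR^2$, which we may take to be the origin. Thus $x$ and $y$ are infinitesimal at $\alpha$ and at $\beta$, and $\mathfrak b$ contains a power of the ideal $(x,y)$.

We first consider the case where $x,y\in\mathfrak b$. If the origin is not in $U$, then Lemma~\ref{res:gordan} gives real numbers $c_0,\dotsc,c_r\geq 0$, with $c_1=1$ after scaling and renumbering, such that $e\coloneqq c_0+\sum_ic_ig_i$ is in $xM+yM$. Then $e\in N$ by \eqref{eq:two_inclusions}, whereas $e(\alpha)\geq g_1(\alpha)$. This again contradicts Lemma~\ref{res:domination}.

In the remaining case, we may suppose that $x\notin\mathfrak b$ and, after replacing $x$ with $-x$ if necessary, that $x(\alpha)>0$ and $x(\beta)>0$. By \eqref{eq:two_inclusions}, $x^\ell M\subseteq N$ for some $\ell$. Let $U_\Pui$ be the set of all $\eta\in\Pui$ such that $(x,\eta)$ satisfies a formula that defines $U$. It is a finite disjoint union of open intervals with endpoints in $\Pui\cup\{\pm\infty\}$. The components of $U$ give a partition of $U_\Pui$ into open semi-algebraic subsets, so each of these intervals belongs to a single component of $U$. By the Tarski--Seidenberg principle, $y(\alpha)$ is strictly between the endpoints of one of the intervals, and $\alpha'$ lies in the component to which that interval belongs. The same holds for $\beta$.

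Suppose that these two intervals are different. By symmetry, we may take the one for $\alpha$ to be to the left of the one for $\beta$. Its right endpoint $\eta$ then satisfies $y(\alpha)<\eta$ and $\eta<y(\beta)$, and $\eta\notin U_\Pui$. This is impossible by Proposition~\ref{res:interval}.
\end{proof}

\begin{corollary}\label{res:connectedness_conjecture}
Let $g_1,\dotsc,g_r\in M\setminus\sep$. Then $\alpha$ and $\beta$ lie in the same component of the set where $g_1\dotsm g_r\neq 0$.
\end{corollary}

\begin{proof}
As $N\subseteq\sep$, one of $g_i$ and $-g_i$ is in $P$ for each $i$.
\end{proof}

\begin{remark}\label{rem:connectedness}
With $B$ in the place of $M$, Corollary~\ref{res:connectedness_conjecture} is the connectedness conjecture from \cite{lmss_connected}. That conjecture implies the Pierce--Birkhoff conjecture, so it is false in general by \cite{lai_lim_ren}. It is proved in dimension two in \cite{wagner,lmss_roots}. The higher dimensional results in \cite{lmss_connected,lss} restrict the pair $(\alpha,\beta)$, through its complexity or through the height of $\sep$, and allow all polynomials. Here the pair is arbitrary and the polynomials are restricted. This is what makes it possible to conclude that entire classes of functions are of the form \eqref{eq:sup_inf}.
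\end{remark}

\section{Representation theorems for piecewise polynomial functions}\label{sec:representations}

\noindent The passage from connectedness to a representation \eqref{eq:sup_inf} is due to Madden \cite{madden} and to Lucas, Madden, Schaub, and Spivakovsky \cite{lmss_connected}. We need versions that keep track of the walls and of the module $M$, so we give the two short arguments.

Let $f$ be piecewise polynomial with walls $\walls$. We let $C_1,\dotsc,C_t$ denote the components from Definition~\ref{def:walls}, and $f_1,\dotsc,f_t$ the corresponding pieces. For each $\alpha\in\Sper B$, we choose a $j$ such that $\alpha$ lies in $\overline{C_j}$, and write $C_\alpha\coloneqq C_j$ and $f_\alpha\coloneqq f_j$. Every open semi-algebraic set in which $\alpha$ lies meets $C_\alpha$.

\begin{lemma}\label{res:local_global}
If $f_\alpha-f_\beta\in\sep$ for all $\alpha,\beta\in\Sper B$, then $f$ is of the form \eqref{eq:sup_inf}. If all pieces of $f$ are in $M$, and $f_\alpha-f_\beta$ is always in the module $N$ of the pair $(\alpha,\beta)$, then the $h_{ij}$ can be taken in $M$.
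\end{lemma}

\begin{proof}
Take $H$ as in Lemma~\ref{res:domination} for $e=f_\alpha-f_\beta$, and set $h_{\alpha\beta}\coloneqq f_\beta+H$. Under the second hypothesis, this is an element of $M$. Then $\alpha$ lies in $\{h_{\alpha\beta}\geq f\}$ and $\beta$ lies in $\{h_{\alpha\beta}\leq f\}$. For fixed $\alpha$, compactness shows that the infimum $u_\alpha$ of finitely many of the $h_{\alpha\beta}$ satisfies $u_\alpha\leq f$ on $\RR^n$. Since $\alpha$ lies in $\{u_\alpha\geq f\}$, a second appeal to compactness shows that $f$ is the supremum of finitely many of the $u_\alpha$.
\end{proof}

\begin{proposition}\label{res:crossing_walls}
Let $f$ be piecewise polynomial with walls $\walls$, where the elements of $\walls$ are irreducible and pairwise non-proportional. Suppose that, for all $\alpha,\beta\in\Sper B$, $\alpha$ and $\beta$ lie in the same component of the set where no element of $\walls\setminus\sep$ vanishes. Then $f$ is of the form \eqref{eq:sup_inf}.
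\end{proposition}

\begin{proof}
Fix $\alpha$ and $\beta$, and let $S_0$ be the component in the statement. The product $w$ of the elements of $\walls$ is square-free. Hence the set $\Sigma$ where both $w$ and its gradient vanish has dimension at most $n-2$, and $S_0\setminus\Sigma$ is connected.

Suppose that $\xi\in S_0\setminus\Sigma$ is in $\overline{C_i}\cap\overline{C_j}$, where $i\neq j$. Then precisely one $g\in\walls$ vanishes at $\xi$, and its gradient does not. Near $\xi$, the two sides of the hypersurface $g=0$ are contained in $C_i$ and $C_j$, so $f_i-f_j$ vanishes on this hypersurface near $\xi$. As $g$ is irreducible, it divides $f_i-f_j$; see \cite[Section~4.5]{bcr}. Since $g$ has a zero in $S_0$, it is in $\sep$. Hence so is $f_i-f_j$.

We thus obtain a well-defined and locally constant map from $S_0\setminus\Sigma$ into $B/\sep$ by sending $\xi$ to the class of any $f_j$ such that $\xi\in\overline{C_j}$. This map is constant. Because $C_\alpha$ and $C_\beta$ both meet $S_0\setminus\Sigma$, we have $f_\alpha-f_\beta\in\sep$, and Lemma~\ref{res:local_global} applies.
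\end{proof}

\subsection{Two non-linear variables}

All is now in place for the main result.

\begin{theorem}[Walls with two non-linear variables]\label{res:main}
Let $k\geq 0$, and let $f\colon\RR^{2+k}\to\RR$ be piecewise polynomial with walls of the form
\[
a_0(x,y)+a_1(x,y)z_1+\dotsb+a_k(x,y)z_k,
\]
where $a_0,\dotsc,a_k\in\RR[x,y]$. Then:
\begin{enumerate}
\item\label{part:main_1} there exist finitely many $h_{ij}\in\RR[x,y,z_1,\dotsc,z_k]$ such that $f=\bigvee_i\bigwedge_jh_{ij}$;
\item\label{part:main_2} if the pieces of $f$ are affine in $z$, then the $h_{ij}$ can be chosen to be affine in $z$.
\end{enumerate}
\end{theorem}

\begin{proof}
The irreducible factors of the walls are in $M$. Hence part~\ref{part:main_1} follows from Corollary~\ref{res:connectedness_conjecture} and Proposition~\ref{res:crossing_walls}.

For part~\ref{part:main_2}, fix $\alpha$ and $\beta$. Let $G$ consist of those differences $f_i-f_j$ that are in $P$, and let $S_0$ be the component that Theorem~\ref{res:connectedness} provides. If $\xi\in S_0\cap\overline{C_i}\cap\overline{C_j}$, then $f_i-f_j$ vanishes at $\xi$. It is, therefore, neither in $P$ nor in $-P$, so that it is in $N$. As before, this gives a locally constant map from $S_0$ into $M/N$. We conclude that $f_\alpha-f_\beta\in N$, and invoke Lemma~\ref{res:local_global}.
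\end{proof}

\begin{remark}\label{rem:main}\quad
\begin{enumerate}
\item For $k=0$, part~\ref{part:main_1} is the theorem in \cite{mahe_two}. For walls of total degree one, it is the Pierce--Birkhoff conjecture for splines from \cite{lai_lim}. Our proof uses compactness, and gives no bounds on the number or the degrees of the $h_{ij}$.
\item It is classical that a continuous piecewise affine function is a supremum of infima of affine functions; see \cite{ovchinnikov}, for example. Part~\ref{part:main_2} says that, for a piecewise polynomial family of such functions with two parameters, a single formula with polynomial coefficients serves for all values of the parameters.
\end{enumerate}
\end{remark}

\subsection{Non-singular walls in three variables}

For $k=1$, Theorem~\ref{res:main} covers the partitions of $\RR^3$ by graphs of rational functions and by cylinders over plane curves. Theorem~\ref{res:connectedness} can also be used for walls that are only locally graphs.

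\begin{theorem}[Non-singular walls in $\RR^3$]\label{res:non_singular}
Let $f\colon\RR^3\to\RR$ be piecewise polynomial with walls $\walls$. Suppose that, for each $g\in\walls$, the gradient of $g$ does not vanish at any real zero of $g$. Then $f$ is of the form \eqref{eq:sup_inf}.
\end{theorem}

Nothing is required of the way in which different walls meet.

\begin{proof}
The hypothesis is inherited by irreducible factors, so we need only verify the condition in Proposition~\ref{res:crossing_walls}. This is trivial when $\sep=B$. When $\sep$ has height at most two, it is shown in \cite[Section~3]{lss} that $\alpha$ and $\beta$ lie in the same component of the complement of the zero sets of any finitely many polynomials outside $\sep$.

In the remaining case, Lemma~\ref{res:radical} allows us to suppose that $\alpha$ and $\beta$ specialise to the origin, and that $(x,y,z)^\ell\subseteq\sep\subseteq(x,y,z)$. Let $\walls_0$ consist of the elements of $\walls\setminus\sep$ that vanish at the origin. After a linear change of coordinates, their derivatives with respect to $z$ do not vanish there.

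Take $g\in\walls_0$. Near the origin, its zero set is the graph of an analytic function $\varphi(x,y)$. Let $\varphi_0$ be the Taylor polynomial of $\varphi$ of degree $2\ell$, and set $\rho\coloneqq(x^2+y^2)^\ell\in\sep$. Then $\abs{\varphi-\varphi_0}\leq\rho$ near the origin. The polynomial $g(x,y,\varphi_0)$ vanishes to order at least $2\ell$, so it is in $\sep$. Since $g-g(x,y,\varphi_0)$ is a multiple of $z-\varphi_0$, we see that $z-\varphi_0\notin\sep$. By Lemma~\ref{res:domination}, the sign in
\[
g^\ast\coloneqq\pm(z-\varphi_0)-\rho
\]
can be chosen so that $g^\ast\in P$.

Let $G$ consist of the $g^\ast$ for $g\in\walls_0$, together with $\varepsilon^2-x^2-y^2$, $\varepsilon+z$, and $\varepsilon-z$, where $\varepsilon>0$ is real. Then $G\subseteq P$. For small enough $\varepsilon$, no element of $\walls\setminus\sep$ has a zero at which all elements of $G$ are strictly positive. Theorem~\ref{res:connectedness} now gives what is needed.
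\end{proof}

\section{Three non-linear variables}\label{sec:counterexample}

\noindent We shall now see that Theorem~\ref{res:main} cannot be extended to three non-linear variables. The example is built from the Sylvester map of two polynomials. To exclude a representation \eqref{eq:sup_inf}, we follow the scheme of \cite{lai_lim_ren}: a scaling argument reduces the question to polynomials of low degree, and these cannot distinguish two perturbations of a generic point of a suitable variety.

We write a point of $\RR^{18}$ as $(x,Z,W)$, where $x=(x_1,x_2,x_3)$, and where $Z=\sum_{i=0}^7z_i\tau^i$ and $W=\sum_{i=0}^6w_i\tau^i$ are polynomials in an indeterminate $\tau$. Set
\[
a_x\coloneqq x_3-x_2\tau,\qquad b_x\coloneqq x_2-x_1\tau^2,\qquad D\coloneqq x_2^3-x_1x_3^2,
\]
and define $g_0,\dotsc,g_8$ by
\begin{equation}\label{eq:sylvester}
a_xZ+b_xW=\sum_{i=0}^8g_i\tau^i.
\end{equation}
The $g_i$ are bilinear in $x$ and $(Z,W)$. Set $\mu\coloneqq x_2\wedge x_3\wedge g_0\wedge\dotsb\wedge g_8$, and
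\begin{equation}\label{eq:counterexample}
f\coloneqq\begin{cases}\mu&\text{where }\mu>0\text{ and }D>0;\\ 0&\text{elsewhere.}\end{cases}
\end{equation}

\begin{lemma}\label{res:is_piecewise_polynomial}
The function $f$ is piecewise polynomial. Its pieces and its walls have total degree at most two, and are affine in $(Z,W)$.
\end{lemma}

\begin{proof}
Suppose that $\mu>0$ at a point. Then $u\coloneqq x_3/x_2$ is a strictly positive root of $a_x$, and \eqref{eq:sylvester} shows that $b_x(u)W(u)>0$. Hence $D=x_2^2\,b_x(u)\neq 0$. Consequently, $\{\mu>0,\,D>0\}$ is a union of components of $\{\mu>0\}$, so that $\mu$ vanishes on its boundary and $f$ is continuous. As walls, we can take $x_2,x_3,g_0,\dotsc,g_8$ and their pairwise differences.
\end{proof}

We give the $x_i$ weight 2, and the $z_i$ and $w_i$ weight 3. Set
\[
X\coloneqq\big\{(x,\,b_xQ,\,-a_xQ): x=(s,su^2,su^3),\ s,u>0,\ Q\in\RR[\tau],\ \deg Q\leq 5\big\}.
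\]

\begin{lemma}\label{res:equations}
A weighted homogeneous polynomial of weight at most 5 that vanishes on $X$ is a real linear combination of $g_0,\dotsc,g_8$.
\end{lemma}

\begin{proof}
Such a polynomial is a form of degree at most two in $x$, a linear form in $(Z,W)$, or a bilinear form. At $(1,u^2,u^3)$, the six quadratic monomials in $x$ are distinct powers of $u$. Hence no non-zero form of degree at most two in $x$ vanishes at all these points. This disposes of the first type.

We turn to the bilinear forms, which constitute a space of dimension 45. Let $V$ be the space of quadratic forms in $x$. For a bilinear form $h$, set
\[
(\Psi h)(x,Q)\coloneqq h(x,b_xQ,-a_xQ).
\]
Then $\Psi h$ is quadratic in $x$ and linear in $Q$, so $\Psi$ maps into a space of dimension 36. If $h$ vanishes on $X$, then $\Psi h=0$ by the previous paragraph.

We claim that $\Psi$ is surjective. A linear functional on its codomain is of the form $F\mapsto\sum_{j=0}^5\phi_j(F(\,\cdot\,,\tau^j))$ for linear functionals $\phi_j$ on $V$. Suppose that it annihilates the range of $\Psi$. Set $\Phi\coloneqq\sum_{j=0}^5\tau^j\phi_j$, and extend this to an $\RR[\tau]$-linear map from $V[\tau]$ into $\RR[\tau]$. Taking $h=x_\nu z_i$ and $h=x_\nu w_i$ for all $i$ shows that
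\[
\Phi(x_\nu b_x)=\Phi(x_\nu a_x)=0
\]
for $\nu=1,2,3$. With $(e_1,e_2,e_3)\coloneqq(0,2,3)$, this implies that
\[
\Phi(x_\nu x_{\nu'})=\tau^{e_\nu+e_{\nu'}}\Phi(x_1^2)
\]
for all $\nu$ and $\nu'$. In particular, $\Phi(x_3^2)=\tau^6\Phi(x_1^2)$. The left hand side has degree at most 5. Hence $\Phi(x_1^2)=0$, and then $\Phi=0$. This proves the claim.

The kernel of $\Psi$ therefore has dimension 9. It contains $g_0,\dotsc,g_8$. The coefficient of $x_3$ in $\sum_{i=0}^8c_ig_i$ is $\sum_{i=0}^7c_iz_i$, and $g_8=-x_2z_7-x_1w_6$. This shows that $\sum_{i=0}^8c_ig_i$ is divisible by $x_1$ only when all $c_i$ are zero. In particular, the $g_i$ are linearly independent, so that they span the kernel.

Finally, if a linear form $h$ in $(Z,W)$ vanishes on $X$, then so does the bilinear form $x_1h$. By what we have just seen, $h=0$.
\end{proof}

\begin{theorem}[Walls with three non-linear variables]\label{res:counterexample}
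The function $f$ in \eqref{eq:counterexample} is not a finite supremum of finite infima of polynomials.
\end{theorem}

\begin{proof}
For $\xi=(x,Z,W)$ and $\lambda>0$, write $\lambda\cdot\xi\coloneqq(\lambda^2x,\lambda^3Z,\lambda^3W)$. Let $h$ be a polynomial, with weighted homogeneous parts $h^{(0)},h^{(1)},\dotsc$. Then $\lim_{\lambda\downarrow 0}\lambda^{-5}h(\lambda\cdot\xi)$ exists in $[-\infty,\infty]$. Its sign is that of the first non-zero number among $h^{(0)}(\xi),\dotsc,h^{(5)}(\xi)$, and it is zero when there is none.

Suppose that $f=\bigvee_i\bigwedge_jh_{ij}$, and let $\mathcal H$ be the finite set of all $h_{ij}^{(d)}$ with $d\leq 5$. Since limits and signs commute with finite suprema and infima, the sign of
\[
f_0(\xi)\coloneqq\lim_{\lambda\downarrow 0}\lambda^{-5}f(\lambda\cdot\xi)
\]
is determined by the signs at $\xi$ of the elements of $\mathcal H$.

The set $X$ is the image of an open subset of $\RR^8$ under a polynomial map. We can, therefore, choose $s,u>0$ and $Q$ such that no element of $\mathcal H$ vanishes at the corresponding point of $X$, unless it vanishes on all of $X$. Set $E\coloneqq 1+\tau+\dotsb+\tau^8$. For $\varepsilon\in\RR$, we define $\xi_\varepsilon=(x,Z,W)$ by setting $x\coloneqq(s-\varepsilon,su^2,su^3)$, $c\coloneqq\varepsilon E(u)/u^2$, and
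\[
Z\coloneqq b_xQ+\frac{\varepsilon^2E-c\,b_x}{a_x},\qquad W\coloneqq-a_xQ+c.
\]
Here $a_x=su^2(u-\tau)$ and $b_x(u)=\varepsilon u^2$, so the quotient is a polynomial of degree at most 7. The point $\xi_\varepsilon$ depends continuously on $\varepsilon$, and $\xi_0$ is the chosen point of $X$. Furthermore, $a_xZ+b_xW=\varepsilon^2E$. Thus $g_i(\xi_\varepsilon)=\varepsilon^2$ for all $i$, whereas $D(\xi_\varepsilon)$ has the sign of $\varepsilon$.

Take a small $\varepsilon>0$. The elements of $\mathcal H$ that do not vanish on $X$ have the same sign at $\xi_\varepsilon$ and $\xi_{-\varepsilon}$ by continuity. The others have the same value at these two points by Lemma~\ref{res:equations}. Hence $f_0(\xi_\varepsilon)$ and $f_0(\xi_{-\varepsilon})$ have the same sign. However, \eqref{eq:counterexample} shows that $f_0(\xi_\varepsilon)=\varepsilon^2$ and that $f_0(\xi_{-\varepsilon})=0$.
\end{proof}

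Variables on which a function does not depend can be added freely, and they can be removed from a representation \eqref{eq:sup_inf} by setting them equal to zero. Hence Theorem~\ref{res:main}, Lemma~\ref{res:is_piecewise_polynomial}, and Theorem~\ref{res:counterexample} together give the result that was announced in Section~\ref{sec:introduction}.

\begin{corollary}\label{res:dichotomy}
For an integer $m\geq 0$, the following are equivalent:
\begin{enumerate}
\item for all $k\geq 0$, every piecewise polynomial function on $\RR^{m+k}$ with walls as in \eqref{eq:walls} is a finite supremum of finite infima of polynomials;
\item $m\leq 2$.
\end{enumerate}
\end{corollary}

\begin{remark}\label{rem:counterexample}
The example that is written out in \cite{lai_lim_ren} has walls as in \eqref{eq:walls} with $m=15$, and the five-dimensional one that is reported there shows that $m=5$ is too large. The point of Theorem~\ref{res:counterexample} is the value $m=3$. We have not tried to minimise $k$, and we do not know whether $k=0$ is possible.
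\end{remark}

\end{document}
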